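\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\BPP}{\mathsf{BPP}}

\title{Computational Hardness of Minimizing Delay\\ in Input-Queued Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an input-queued switch, packets arrive at known rates, and in each time slot a scheduler transmits packets along a matching between inputs and outputs. Polynomial-time schedulers with optimal throughput have been known since the 1990s. Whether the optimal \emph{delay} can be computed efficiently, or approximated arbitrarily well, has remained open.

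We prove that for every load $\rho\in(0,1)$, approximating the optimal mean delay is $\APX$-hard, so there is no polynomial-time approximation scheme unless $\mathsf P=\NP$. This holds for independent Bernoulli arrivals with two distinct nonzero rates and a bounded number of flows per port. We also prove that, unless $\NP\subseteq\BPP$, no polynomial-time scheduler is near-optimal over a polynomial horizon. The reduction adapts the rare tests that Teng and Yang introduced for i.i.d.\ online matching.
\end{abstract}

\section{Introduction}

The input-queued switch is the standard model of a router crossbar, and a basic example of a queueing system with shared resources \cite{TE92,MMAW99}. It has $N$ inputs, $N$ outputs, and a queue for every input--output pair. Packets arrive at the queues independently, at known rates. In one slot, each input can send one packet and each output can receive one. The scheduler therefore picks a bipartite matching in every slot, and it aims to keep the mean delay small.

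Research on this model has mostly pursued goals weaker than minimum delay. The MaxWeight policy stabilizes every rate matrix of load below one \cite{TE92,MMAW99}. A long line of work studies how the backlog scales as $N$ grows or the load tends to one (e.g., \cite{Sto04,NMC07,STZ11,SWZ14,MS16,AW26}). Delay-optimal policies are known only in special cases, such as the symmetric $2\times2$ switch \cite{LMSSW18}. In general, the minimum delay is the value of a Markov decision process with up to $N^2$ unbounded coordinates. Is there a polynomial-time algorithm that finds this value, or at least approximates it to any fixed accuracy?

Known lower bounds do not answer the question. Papadimitriou and Tsitsiklis \cite{PT99} proved that controlling a queueing network is $\mathsf{EXP}$-complete, but their networks are closed, and jobs are routed through many stages. Shah, Tse and Tsitsiklis \cite{STT11} ruled out efficient low-delay scheduling in wireless networks, where choosing a single schedule is already hard. In a switch, each packet makes one hop, and a maximum-weight schedule is easy to find. Clearing a \emph{given} backlog with minimum total delay is $\APX$-hard \cite{Mar09}, but independent arrivals produce a prescribed large backlog with negligible probability. To our knowledge, even exact computation of the optimal mean delay was not known to be $\NP$-hard. Appendix~\ref{app:related} discusses further work.

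\subsection{Our results}

We answer the question in the negative, at every load.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every load $\rho\in(0,1)$, approximating the optimal mean delay of an input-queued switch is $\APX$-hard. This holds even when the nonzero rates take two values and every port carries a bounded number of flows.
\end{theorem}

The hardness carries over to models that contain the switch, such as switches with weighted holding costs and generalized switches with matching constraints. It also applies to schedulers, which need not output any value.

\begin{theorem}[Informal version of Theorem~\ref{thm:policy}]
Unless $\NP\subseteq\BPP$, every randomized polynomial-time scheduler loses a constant factor against the optimal policy, on every polynomial horizon that exceeds a fixed constant.
\end{theorem}

The inapproximability factors are close to one, and we do not optimize them. Our instances have $N\to\infty$ at a fixed load, and only some of their ports carry the full load. We do not settle the case in which all ports are equally loaded, or the variant in which an input receives at most one packet per slot.

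\subsection{Technical overview}

\paragraph{Ties and rare tests.}
We start from an idea of Teng and Yang \cite{TY26}. In their matching instance, frequent arrivals force binary choices that are tied in value. Rare arrivals then test pairs of choices, and breaking the ties well amounts to finding a large cut. To stop a policy from adapting its cut to the random state, they replace each vertex by many copies. We use all three ingredients.

Our tie comes from two queues, with signs $+$ and $-$, that share one port. When each holds one packet, the scheduler must leave a packet behind, and the total backlog does not depend on which. A rare \emph{test packet} needs one signed port from each of two such gadgets, so a leftover packet with the wrong sign delays it. If both gadgets hold such a packet, the two obstructions clear in parallel. The test then waits for the \emph{maximum} of the two delays rather than their sum. Hence it pays to align the leftovers, and the savings measure a cut.

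\paragraph{Controlling all policies.}
Two difficulties have no counterpart in \cite{TY26}. First, a test packet stays until it is served. A scheduler can rearrange both gadgets in response, or force the test through by idling them, so the cost of even one test is the value of an infinite-state control problem. We solve this problem exactly. A fixed priority rule is optimal, because a drift bound on the remaining wait never exceeds the expected cost of idling (Lemmas~\ref{lem:run} and~\ref{lem:charge}).

Second, the system runs forever, so overlapping tests cannot be discarded, and a policy may keep extra packets queued to prepare for later tests. For the upper bound, we give every test flow an independent stream of guaranteed service opportunities. For the lower bound, we compare each gadget with a reference queue that does not depend on the policy, and we charge disjoint parts of the excess backlog to different tests. A test that we fail to charge either arrives together with another test or finds excess backlog on arrival, and we show that both cases are of second order.

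\section{Model}

An instance is a rational matrix $\Lambda\in[0,1]^{N\times N}$. A \emph{port} is an input or an output, and a \emph{flow} is a pair $(i,j)$ with $\Lambda_{ij}>0$. The \emph{load} is the largest row or column sum of $\Lambda$, and it is less than one. We write $|\cdot|$ for the sum of the entries of a matrix.

The switch starts empty. In each slot $t=1,2,\dots$, the queue of flow $(i,j)$ first receives a packet with probability $\Lambda_{ij}$, independently across flows and slots. The policy then picks nonempty queues, no two of which share a port, and removes the oldest packet from each. A policy may be randomized and may use the whole history. Let $Q(t)$ be the matrix of queue lengths at the end of slot $t$.

\begin{definition}[Optimal backlog]
For a policy $\pi$, let
\[
J_T(\pi)=\frac1T\sum_{t=1}^T\E|Q(t)|,\qquad J(\pi)=\limsup_{T\to\infty}J_T(\pi).
\]
We let $\OPT_T(\Lambda)=\inf_\pi J_T(\pi)$ and $\OPT(\Lambda)=\inf_\pi J(\pi)$.
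\end{definition}

Following Little's law, the \emph{optimal mean delay} is $1+\OPT(\Lambda)/|\Lambda|$, where the $1$ counts the slot of transmission. We consider two tasks.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item \emph{Approximating the optimum}: estimate $\OPT(\Lambda)$, or the optimal mean delay, within a factor $1\pm\varepsilon$.
\item \emph{Scheduling near-optimally}: given $\Lambda$ and $T$, run a policy $\pi$ with $J_T(\pi)\le(1+\varepsilon)\OPT_T(\Lambda)$ in polynomial time per slot.
\end{itemize}

\section{$\APX$-Hardness of Switch Scheduling}\label{sec:hard}

This section states our main theorem and the lemmas behind it. All proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:main}
For every rational $\rho\in(0,1)$, there is $\varepsilon_0>0$ such that approximating $\OPT(\Lambda)$, or the optimal mean delay, within a factor $1\pm\varepsilon_0$ is $\NP$-hard on instances of load $\rho$. This holds even when the nonzero rates take two values and each port carries at most $\Delta$ flows, where the two values and $\Delta$ depend only on $\rho$.
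\end{theorem}

For a graph $G=(V,E)$ and $\sigma\colon V\to\{\pm1\}$, let $\cut(\sigma)$ count the edges whose endpoints get different signs, and let $C(G)=\max_\sigma\cut(\sigma)$. Our starting point is the following result.

\begin{proposition}[\cite{AK00}]\label{prop:cut}
For some constant $\eta_0\in(0,1)$, it is $\NP$-hard to approximate $C(G)$ within a factor $1\pm\eta_0$ on simple cubic graphs.
\end{proposition}

\subsection{From cut to switch scheduling}

Let $G$ be cubic, with $n$ vertices and $m=3n/2$ edges, and orient its edges arbitrarily. Let $p=\rho/2$. The construction has two more parameters, an integer $B\ge1$ and a rational $\lambda>0$. We set $\mu=p^2/(10B)$ and always assume $\lambda\le\mu/2$. The constants hidden by $O(\cdot)$ depend only on $p$ and $B$.

\begin{itemize}[leftmargin=*,itemsep=1pt]
\item \emph{Gadgets}: Each $a\in V\cup E$ has a \emph{class} of $B$ gadgets. A gadget $g$ has a center port and two side ports $g^+,g^-$. For $a\in V$, the side ports are inputs and the center is an output. For $a\in E$, the roles are reversed.
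\item \emph{Main flows}: In each gadget, a flow of rate $p$ joins each side port to the center. Its queue and its packets carry the sign of the side port.
\item \emph{Test flows}: An edge $e=(u,v)$ gives a \emph{link} $(u,e)$ of sign $+1$ and a link $(v,e)$ of sign $-1$. For each link $(a,e)$ of sign $\zeta$, each gadget $g$ in class $a$, each gadget $h$ in class $e$ and each $s\in\{\pm1\}$, there is a flow of rate $\lambda$ from $g^s$ to $h^{\zeta s}$.
\end{itemize}
We add unused ports to make the matrix square, and call it $\Lambda_G$. The rates at a center sum to $2p$, and those at a side port to at most $p+3B\lambda\le2p$. So the load is $\rho$, and each port carries at most $3B+1$ flows.

There are $4mB^2$ test flows. Each \emph{meets} two gadgets, and each gadget meets at most $6B$ of them. Two test flows are \emph{adjacent} if they meet a common gadget. A test flow is adjacent to at most $10B$ test flows, including itself.

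Fix a test flow and one of its gadgets. The main queue that shares a port with the test flow is \emph{near}, and the other one is \emph{far}. The gadget is \emph{exposed} if its near queue is nonempty and its far queue is empty. Otherwise it is \emph{safe}. A safe gadget can let a test packet pass and still serve a packet of its own, if it has one.

A cut $\sigma$ induces the policy $\pi_\sigma$ in Algorithm~\ref{alg:cut}. We extend $\sigma$ to the edges by $\sigma(e)=\sigma(u)$ for $e=(u,v)$. We also color the test flows greedily with $10B$ colors, so that distinct adjacent flows get different colors.

\begin{algorithm}[ht]
\caption{One slot of the policy $\pi_\sigma$, after the arrivals.}\label{alg:cut}
Draw a uniformly random color. A test flow has an \emph{opportunity} if its color is drawn and both of its far queues received a packet in this slot. A test packet is \emph{alone} if the flows adjacent to its flow contain no other packet.
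\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item For each packet that is alone: if both of its gadgets are safe, serve it together with the nonempty far queues. Otherwise, each of the two gadgets serves its near queue if that is nonempty, and else its far queue.
\item For each other nonempty test flow that has an opportunity: serve it together with both far queues.
\item Each remaining nonempty gadget serves its longer queue. In class $a$, a tie is broken by serving the queue of sign $-\sigma(a)$.
\end{enumerate}
\end{algorithm}

\subsection{Estimating via isolated test packets}

\paragraph{Reference queues.}
Let $A_g(t)\in\{0,1,2\}$ count the main packets that arrive at gadget $g$ in slot $t$. Define
\[
X_g(0)=0,\qquad Y_g(t)=X_g(t-1)+A_g(t),\qquad X_g(t)=\max\{Y_g(t)-1,0\}.
\]
These processes are independent across gadgets and do not depend on the policy. Let $Z_g(t)$ be the number of main packets actually held by $g$ at the end of slot $t$.

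\begin{lemma}[Reference queues]\label{lem:ref}
\begin{enumerate}[(a),nosep]
\item Every policy has $Z_g(t)\ge X_g(t)$. Equality holds if $g$ serves a main packet whenever it has one.
\item The law of $X_g(t)$ increases stochastically to $\nu_k=(1-r)r^k$, $k\ge0$, where $r=p^2/(1-p)^2$. The mean of $\nu$ is $\gamma=p^2/(1-2p)$.
\item If $\theta$ is the first slot after $t$ with $Y_g(\theta)=0$, then the conditional mean of $\theta-t$, given the history through slot $t$, is $(X_g(t)+1)/(1-2p)$.
\end{enumerate}
\end{lemma}

\paragraph{The wait of one test packet.}
Suppose that a test packet arrives in slot $t$. Its \emph{priority run} is the following auxiliary process. The two gadgets start from their states at the end of slot $t-1$ and receive the actual main arrivals. Forever after, each serves its near queue if that is nonempty, and else its far queue.

A gadget \emph{blocks} a slot if, in this run, it is exposed after the arrivals of the slot. Let $\tau\ge t$ be the first slot that neither gadget blocks, and let $W=\tau-t$. Let $M(k)$ be the number of packets, after the arrivals of slot $k$, in the gadgets that block slot $k$. Put $b=p(1-p)\le1/4$.

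When both gadgets start with one packet, we write $W_{ee},W_{es},W_{se},W_{ss}$ for $W$, where the subscripts say whether each starts exposed or safe. All four use the same arrivals.

\begin{lemma}[The priority run]\label{lem:run}
\begin{enumerate}[(a),nosep]
\item For fixed arrivals, $W$ depends on a safe initial state only through its number of packets. Replacing an exposed initial state by a safe one with equally many packets does not increase $W$.
\item On $\{\tau\ge k\}$, the conditional mean of $\tau-k$, given the history through the arrivals of slot $k$, is at most $M(k)/(1-2b)$. If the exposed gadgets initially hold $j$ packets in total, then $\E W\le(j+2b)/(1-2b)$.
\item We have $W_{ss}=0$ and $W_{ee}=\max\{W_{es},W_{se}\}$. The constant $\kappa=\frac12\E[W_{es}+W_{se}-W_{ee}]$ lies in $[1/8,5]$.
\end{enumerate}
\end{lemma}

\paragraph{The cut bonuses.}
A \emph{sign profile} for $X=(X_g)_g$ is a vector $\xi$ with $\xi_g\in\{\pm1\}$ if $X_g=1$, and $\xi_g=0$ otherwise. It records the signs of single leftover packets. For a test flow $f$, let $c_f(X,\xi)$ be the value of $\E W$ for the following initial states. A gadget $g$ of $f$ starts exposed with one packet if $f$ uses the port of sign $\xi_g$, and otherwise it starts safe with $X_g$ packets. By Lemma~\ref{lem:run}(a) and (b), $c_f$ is well defined and $0\le c_f\le5$.

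\begin{lemma}[Cut bonus]\label{lem:bonus}
There is a function $F$ with values in $[0,10]$, depending only on $p$, such that the two test flows $f,f'$ between gadgets $g,h$ on a link of sign $\zeta$ satisfy
\[
c_f(X,\xi)+c_{f'}(X,\xi)=F(X_g,X_h)-\kappa\,\zeta\,\xi_g\xi_h.
\]
\end{lemma}

A \emph{sign process} gives a sign profile $\xi(t)$ for $X(t)$ at every $t$, and it may depend on all the randomness. Its \emph{ideal cost} is
\[
\Psi_T(\xi)=\frac1T\sum_{t=1}^T\E\Bigl[\sum_gX_g(t)+\lambda\sum_fc_f\bigl(X(t-1),\xi(t-1)\bigr)\Bigr].
\]
Let $\xi^\sigma$ be the sign process that gives the sign $\sigma(a)$ to each gadget of class $a$ with $X_g(t)=1$.

\begin{lemma}[The cost of a cut policy]\label{lem:upper}
For every cut $\sigma$ and every $T$, we have $J_T(\pi_\sigma)\le\Psi_T(\xi^\sigma)+O(\lambda^{3/2}m)$.
\end{lemma}

\subsection{Optimality of cut-induced policies}

We now show that no policy does much better than $\pi_\sigma$ for a maximum cut $\sigma$. The first step covers everything a policy can do other than choosing signs.

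\begin{lemma}[Charging]\label{lem:charge}
For every policy $\pi$ and every $T$, there is a sign process $\xi$ with $J_T(\pi)\ge\Psi_T(\xi)-O(\lambda^2m+m/T)$.
\end{lemma}

\paragraph{Bounding the gain from adaptivity.}
The second step shows that adaptive signs are barely better than fixed ones when $B$ is large. It follows the blow-up argument of \cite{TY26}. Let $\bar F=\sum_{k,l}\nu_k\nu_lF(k,l)$ and
\[
\Phi(x)=(n+m)B\gamma+2\lambda B^2\bigl(m\bar F-\kappa\nu_1^2x\bigr).
\]
The three terms are the cost of the gadgets, the cost of the tests under random signs, and the savings from a cut of size $x$.

\begin{lemma}[Adaptivity gap]\label{lem:gap}
There is a function $\omega(T)\to0$, depending only on $p$ and $B$, such that every cut $\sigma$ and every sign process $\xi$ satisfy
\[
\Psi_T(\xi^\sigma)\le\Phi(\cut(\sigma))+m\,\omega(T),\qquad
\Psi_T(\xi)\ge\Phi(C(G))-10\lambda mB^{3/2}-m\,\omega(T).
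\]
\end{lemma}

\paragraph{The reduction.}
We take $B$ large, then $\lambda$ small, and then $T$ large. Lemmas~\ref{lem:upper}, \ref{lem:charge} and~\ref{lem:gap} then place the optimum within an arbitrarily small multiple of $\lambda B^2m$ of $\Phi(C(G))$. The slope of $\Phi$ is a fixed multiple of $\lambda B^2$, so the optimum reveals $C(G)$ up to a small multiple of $m$.

\paragraph{Randomized schedulers.}
The estimates hold for every horizon above a constant, and the cost of a scheduler over a polynomial horizon can be measured by simulation.

\begin{theorem}\label{thm:policy}
For every rational $\rho\in(0,1)$, there is a constant $T_0$ with the following property. Let $T=T(N)\ge T_0$ be polynomially bounded and polynomial-time computable. Unless $\NP\subseteq\BPP$, no randomized scheduler $\pi$ that runs in polynomial time per slot satisfies $J_T(\pi)\le(1+\varepsilon_0/2)\OPT_T(\Lambda)$ on all instances of Theorem~\ref{thm:main}.
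\end{theorem}

The bound on the horizon matters for this reduction. A scheduler with memory could spend exponentially many slots searching for a maximum cut, and the long-run average would not register the search.

\section*{AI Usage Disclosure}
The proofs and the text were produced by an AI model. They have not been refereed or formally verified.

\appendix
\section{Related work}\label{app:related}

\paragraph{Asymptotic guarantees for switches.}
With a single bottleneck, MaxWeight minimizes the workload in heavy traffic \cite{Sto04}. Under uniform traffic, its backlog is within a factor two of a universal lower bound in the same limit \cite{MS16}. A heavy-traffic optimal policy for mean response time in generalized switches with known job durations appears in \cite{XSRG26}. The joint scaling in $N$ and $\rho$ was posed as a problem in \cite{STZ11}; see \cite{SWZ14,AW26} for progress. Our theorems are consistent with these results, which take a limit in the load or allow a loss of at least a constant factor.

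\paragraph{Hardness under stationary arrivals.}
The closest results are \cite{TY26} and \cite{YV26}. The first proves $\APX$-hardness for finite-horizon i.i.d.\ matching. The second proves it for the long-run throughput of a matching system in which both sides abandon, and derives hardness for policies under horizon or mixing restrictions. Both measure how many matches are made. In a switch, no packet is lost and all stable policies have the same throughput, so the hardness has to come from waiting times.

\paragraph{Other ingredients.}
Expanding a queueing cost in a small arrival rate is the light-traffic method \cite{RS89}; we need such an expansion uniformly over all policies. Writing a maximum cut as a bilinear form in the signed incidence matrix is the device used for the cut norm in \cite{AN06}. It makes our test flows run from inputs to outputs.

\section{Proofs for Section~\ref{sec:hard}}\label{app:proofs}

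\subsection{Proof of Lemma~\ref{lem:ref}}

The center serves at most one packet per slot, so (a) follows by induction on $t$.

The chain $X_g$ moves up with probability $p^2$. From a positive state, it moves down with probability $(1-p)^2$. As $p<1/2$, its stationary law is $\nu$, with mean $r/(1-r)=\gamma$. The recursion is monotone and starts at $0$, which gives (b).

For (c), the slot $\theta$ is the first $k>t$ at which the walk $X_g(t)+\sum_{i=t+1}^k(A_g(i)-1)$ equals $-1$. Its steps lie in $\{-1,0,1\}$ and have mean $-(1-2p)$, so Wald's identity applies. \qed

\subsection{Proof of Lemma~\ref{lem:run}}

\emph{Part (a).} In the priority run, the number of packets in a gadget evolves independently of their signs. Service keeps a safe gadget safe: it either serves the near queue and leaves the far queue nonempty, or it leaves the near queue empty. Arrivals expose a safe gadget only if it is empty and the near queue alone receives a packet, and then the gadget is empty again after service. So a gadget that starts safe is safe at the end of every slot. It blocks slot $k$ exactly when it was empty at the end of slot $k-1$ and only its near queue receives a packet. This depends only on the initial number of packets and on the arrivals.

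A gadget that starts exposed blocks every slot until it becomes empty or receives a far packet. In the slot of that far arrival, neither it nor its safe replacement blocks. In either case it is safe from then on, and it blocks the same slots as its replacement. Hence its blocked slots are those of the replacement together with an initial interval $[t,t+L)$. Moreover, $L\ge1$ if no far packet arrives in slot $t$. This proves (a).

\emph{Part (b).} A gadget that is safe at the end of a slot contributes at most $b$ in expectation to the next value of $M$. A gadget that is exposed with $i$ packets at the end of a slot contributes $i(1-p)+b\le i+b$. This gives $\E M(t)\le j+2b$.

A gadget that blocks slot $k$ loses a packet in that slot, and a gadget that does not block it ends the slot safe. So whenever $M(k)\ge1$, the conditional mean of $M(k+1)$ is at most $M(k)-(1-2b)$. Since $M\ge0$ and $\tau$ is the first slot with $M=0$, optional stopping gives both bounds.

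\emph{Part (c).} A safe gadget with one packet does not block slot $t$, so $W_{ss}=0$. Let $S$ be the set of slots blocked by at least one gadget when both start safe. Let $L_1,L_2$ be the lengths of the initial intervals when they start exposed. Let $t+\varphi(L)$ be the first slot $k\ge t+L$ outside $S$. By the proof of (a),
\[
W_{es}=\varphi(L_1),\qquad W_{se}=\varphi(L_2),\qquad W_{ee}=\varphi(\max\{L_1,L_2\}).
\]
As $\varphi$ is nondecreasing, $W_{ee}=\max\{W_{es},W_{se}\}$. Therefore
\[
2\kappa=\E\min\{W_{es},W_{se}\}\ge\Prb(L_1\ge1,\ L_2\ge1)\ge(1-p)^2\ge1/4.
\]
The upper bound on $\kappa$ follows from (b). \qed

\subsection{Proof of Lemma~\ref{lem:bonus}}

The flows $f$ and $f'$ use opposite side ports at $g$, and also at $h$. So a gadget with one packet is exposed for exactly one of them, and every other gadget is safe for both. Unless $X_g=X_h=1$, the sum $c_f+c_{f'}$ therefore does not depend on $\xi$, and $\xi_g\xi_h=0$. We let $F(X_g,X_h)$ be this sum.

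If $X_g=X_h=1$, there are two cases.
\begin{center}
\begin{tabular}{ccc}
\toprule
$\zeta\xi_g\xi_h$ & The gadgets are exposed for & $c_f+c_{f'}$\\
\midrule
$+1$ & the same flow & $\E W_{ee}$\\
$-1$ & different flows & $\E W_{es}+\E W_{se}$\\
\bottomrule
\end{tabular}
\end{center}
The two values differ by $2\kappa$, and we let $F(1,1)$ be their average. \qed

\subsection{Proof of Lemma~\ref{lem:upper}}

\emph{Feasibility.} The gadgets of a packet that is alone meet no other nonempty test flow. Two flows served by rule 2 have the same color, so they share no gadget. Hence each gadget is governed by at most one test flow, and the served queues form a matching. Every nonempty gadget serves a main packet, so $Z_g=X_g$.

\emph{Test queues are short.} The opportunities of a flow $f$ occur with probability $\mu$ per slot, independently across slots and independently of the test arrivals. At an opportunity both gadgets are safe, so $f$ is served by rule 1 or 2 if it is nonempty. Thus $Q_f$ is dominated by a birth--death chain that starts at $0$, moves up with probability $\lambda(1-\mu)$ and moves down with probability $\mu(1-\lambda)$. For all $t$,
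\begin{equation}\label{eq:short}
\E Q_f(t)\le\frac{\lambda(1-\mu)}{\mu-\lambda}\le\frac{2\lambda}{\mu}=O(\lambda).
\end{equation}

\emph{Gadgets are usually balanced.} For a gadget in class $a$, let $z$ be the length of its queue of sign $\sigma(a)$ minus the length of its other queue. Call the gadget \emph{balanced} if $z\in\{0,1\}$. Rule 3 preserves balance. Indeed, after the arrivals $z\in\{-1,0,1,2\}$, and in a nonempty gadget service maps these values to $0,1,0,1$ respectively. An empty gadget is balanced.

Fix $K\ge1$, and suppose that $g$ is unbalanced at the end of slot $t$. Then one of two events occurs. Either a test flow meeting $g$ was nonempty after the arrivals in one of the last $K$ slots, or $t>K$ and $X_g\ge1$ throughout $[t-K,t]$. The first event has probability $O(K\lambda)$ by \eqref{eq:short}. The second has probability $O(1/K)$ by Lemma~\ref{lem:ref}(b), (c) and Markov's inequality. With $K=\lceil\lambda^{-1/2}\rceil$, a gadget is unbalanced with probability $O(\sqrt\lambda)$.

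\emph{The wait of a packet.} Condition on an arrival at $f$ in slot $t$. The \emph{wait} of this packet is the number of slots at whose end it is present. Let $R$ be the event that, at the end of slot $t-1$, both gadgets of $f$ are balanced and all flows adjacent to $f$ are empty. We have $\Prb(R^c)=O(\sqrt\lambda)$. Given the past, the mean wait is at most $(Q_f(t-1)+1)/\mu$. By \eqref{eq:short}, the event $R^c$ contributes $O(\sqrt\lambda)$ to the mean wait.

A balanced gadget of class $a$ with one packet holds it in the queue of sign $\sigma(a)$. With two or more packets, both of its queues are nonempty. So on $R$, the conditional mean of $W$ is exactly $c_f(X(t-1),\xi^\sigma(t-1))$.

Let $\iota\ge t$ be the first slot in which another packet arrives at a flow adjacent to $f$. On $R$, our packet is alone before slot $\iota$ for as long as it is present, and rule 1 follows its priority run. If $\tau<\iota$, its wait is $W$. If $\iota\le\tau$, it is first in its queue and leaves by the first opportunity from slot $\iota$ on. The event $\{\iota=k\le\tau\}$ is independent of the opportunities from slot $k$ on, so this adds at most $1/\mu$ to $W$ in expectation. Test arrivals are independent of $\tau$, so on $R$ the conditional probability of $\iota\le\tau$ is at most $10B\lambda\,\E[W+1]\le60B\lambda$.

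Altogether, the mean wait is at most $\E\,c_f(X(t-1),\xi^\sigma(t-1))+O(\sqrt\lambda)$. The sum $\sum_{t\le T}Q_f(t)$ is at most the total wait of the packets that arrive at $f$ by slot $T$. Multiplying by $\lambda$ and summing over the slots and the $4mB^2$ test flows proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:charge}}

Decisions after slot $T$ do not affect $J_T$, so we assume that $\pi$ serves no test packet after slot $T$. Let $D_g(t)=Z_g(t)-X_g(t)\ge0$, and define the \emph{excess}
\[
\mathcal E(t)=\sum_gD_g(t)+\sum_fQ_f(t)=|Q(t)|-\sum_gX_g(t).
\]
If $X_g(t)=1$ and $D_g(t)=0$, let $\xi_g(t)$ be the sign of the only packet in $g$. If $X_g(t)=1$ and $D_g(t)>0$, let $\xi_g(t)=+1$. This defines the sign process. We abbreviate $c_f(t)=c_f(X(t),\xi(t))$.

A packet that arrives at a test flow $f$ in slot $t\le T$ is \emph{clean} if three conditions hold:
\begin{enumerate}[(i),nosep]
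\item both gadgets of $f$ have $D_g(t-1)=0$;
\item all flows adjacent to $f$ are empty at the end of slot $t-1$;
\item no other packet arrives at these flows in slot $t$.
\end{enumerate}
This event is independent of the main arrivals from slot $t$ on. By Lemma~\ref{lem:run}(a), the priority run of a clean packet has conditional mean $\E W\ge c_f(t-1)$. By (i), each gadget $g$ holds exactly $X_g(k)$ packets at the end of slot $k$ of this run.

\emph{The charge.} Let $d\in[t,\infty]$ be the slot in which $\pi$ serves the clean packet. We charge the following units of excess to it.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item Its own unit of $Q_f$ in each slot $t,\dots,\min\{d,\tau\}-1$.
\item If $d<\tau$, then for each gadget $g$ that blocks slot $d$, one unit of $D_g$ in each slot $d,\dots,\theta_g-1$. Here $\theta_g$ is the first slot after $d$ with $Y_g(\theta_g)=0$.
\end{itemize}

\emph{These units exist.} The priority run serves the near queue whenever it can, so that queue is never longer in the run than under $\pi$. In slot $d$, the run serves the near queue of a blocking gadget $g$. The policy $\pi$ cannot, because the test packet occupies the side port. The far queue of $g$ is empty in the run, so the near queue under $\pi$ ends slot $d$ with at least $X_g(d)+1$ packets. Thus $D_g(d)\ge1$. If $D_g(k-1)\ge1$ and $Y_g(k)\ge1$, then
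\[
Z_g(k)\ge X_g(k-1)+1+A_g(k)-1=X_g(k)+1.
\]
Hence $D_g\ge1$ in all the charged slots.

\emph{The charge is at least $W$ in expectation.} Condition on the history through slot $d$, on the event $d<\tau$. By Lemma~\ref{lem:ref}(c), the mean number of charged units of the second kind is
\[
\sum_{g\text{ blocks }d}\frac{X_g(d)+1}{1-2p}=\frac{M(d)}{1-2p}\ge\frac{M(d)}{1-2b}.
\]
By Lemma~\ref{lem:run}(b), this is at least the conditional mean of $\tau-d$. Adding the units of the first kind, the expected charge is at least $\E W\ge c_f(t-1)$.

\emph{No unit is charged twice.} Consider two clean packets whose flows meet the same gadget $g$. By (iii), they arrive in different slots $t_1<t_2$. By (ii), the first one has left by slot $t_2-1$. By (i), $D_g(t_2-1)=0$, so the interval of $D_g$ charged to the first packet has already ended. The charges of the second packet start in slot $t_2$ or later.

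\emph{Units after slot $T$.} By the previous paragraph, only the last clean packet of a flow $f$ can be charged after slot $T$. Let $g,h$ be the gadgets of $f$, and condition on the history through slot $T$. If the packet has been served, only units of $D_g$ and $D_h$ remain, and Lemma~\ref{lem:ref}(c) applies. Otherwise $d=\infty$, only waiting until slot $\tau$ remains, and Lemma~\ref{lem:run}(b) applies. In both cases the mean remainder is at most $(X_g(T)+X_h(T)+2)/(1-2p)$. Over all test flows, the remainders total $O(m)$ in expectation.

\emph{Packets that are not clean.} Let $U_g=D_g+\sum_{f\text{ meets }g}Q_f$, so that $\sum_gU_g\le2\mathcal E$. An arrival at $f$ in slot $t$ fails to be clean with probability at most $\E[U_g(t-1)+U_h(t-1)]+10B\lambda$. Recall that $c_f\le5$ and that a gadget meets at most $6B$ test flows. Summing the charges gives
\[
\sum_{t=1}^T\E\,\mathcal E(t)\ \ge\ \lambda\sum_{t=1}^T\sum_f\E\,c_f(t-1)-60B\lambda\sum_{t=1}^T\E\,\mathcal E(t-1)-200\lambda^2mB^3T-O(m).
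\]
As $\mathcal E(0)=0$, we may move the second term to the left and divide by $(1+60B\lambda)T$. Using $1/(1+x)\ge1-x$ and $\sum_fc_f\le20mB^2$, we obtain
\[
\frac1T\sum_{t=1}^T\E\,\mathcal E(t)\ \ge\ \frac\lambda T\sum_{t=1}^T\sum_f\E\,c_f(t-1)-O(\lambda^2m+m/T).
\]
Adding the average of $\sum_g\E X_g(t)$ to both sides proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}

Fix $t$. Let $q_t=\Prb(X_g(t)=1)$, and let $F_t=\E F(X_g(t),X_h(t))$ for $g\ne h$. For a class $a$, let $S_a$ be the sum of $\xi_g(t)$ over its gadgets. There are $2m$ links, so Lemma~\ref{lem:bonus} gives
\begin{equation}\label{eq:sum}
\sum_f\E\,c_f(X(t),\xi(t))=2mB^2F_t-\kappa\,\E\sum_{e=(u,v)}S_e(S_u-S_v).
\end{equation}
Let $n_a$ count the gadgets of class $a$ with $X_g(t)=1$. These counts are independent and binomial with parameters $B$ and $q_t$. For $\xi^\sigma$ we have $S_a=\sigma(a)n_a$, so the last expectation in \eqref{eq:sum} equals $2B^2q_t^2\cut(\sigma)$.

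For a general $\xi$, write $S_a=n_az_a$ with $z_a\in[-1,1]$. The form $\sum_{e=(u,v)}z_e(z_u-z_v)$ is multilinear, so it attains its maximum at a vector of signs. There it is at most $\sum_{(u,v)\in E}|z_u-z_v|\le2C(G)$. Hence, on every outcome,
\[
\sum_{e=(u,v)}S_e(S_u-S_v)\le2B^2q_t^2\,C(G)+\sum_{\text{links }(a,e)}\bigl|n_an_e-B^2q_t^2\bigr|.
\]
Each count has variance at most $B/4$, so
\[
\E\bigl|n_an_e-B^2q_t^2\bigr|\le B\,\E|n_e-Bq_t|+B\,\E|n_a-Bq_t|\le B^{3/2}.
\]
The last expectation in \eqref{eq:sum} is therefore at most $2B^2q_t^2C(G)+2mB^{3/2}$, and $\kappa\le5$.

Finally, Lemma~\ref{lem:ref}(b) and the boundedness of $F$ give $\E X_g(t)\to\gamma$, $F_t\to\bar F$ and $q_t\to\nu_1$. These three sequences depend only on $p$. As $n\le m$, $C(G)\le m$ and $\lambda\le1$, replacing their averages over $T$ slots by their limits changes either bound by at most $m\,\omega(T)$, for some $\omega(T)\to0$ that depends only on $p$ and $B$. \qed

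\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\delta=\eta_0\nu_1^2/48$. Choose $B$ with $10/\sqrt B\le\delta/3$. Next choose a rational $\lambda\le\mu/2$ so small that the terms $O(\lambda^{3/2}m)$ and $O(\lambda^2m)$ in Lemmas~\ref{lem:upper} and~\ref{lem:charge} are at most $\beta/3$, where $\beta=\delta\lambda B^2m$. Finally choose $T_0$ such that $m\,\omega(T)+O(m/T)\le\beta/3$ for all $T\ge T_0$. None of $B,\lambda,T_0$ depends on $G$.

Let $T\ge T_0$. By Lemmas~\ref{lem:charge} and~\ref{lem:gap}, every policy has $J_T(\pi)\ge\Phi(C(G))-\beta$. By Lemmas~\ref{lem:upper} and~\ref{lem:gap}, a maximum cut $\sigma$ has $J_T(\pi_\sigma)\le\Phi(C(G))+\beta$. The policy $\pi_\sigma$ does not depend on $T$, so
\begin{equation}\label{eq:estimate}
\bigl|\OPT_T(\Lambda_G)-\Phi(C(G))\bigr|\le\beta
\qquad\text{and}\qquad
\bigl|\OPT(\Lambda_G)-\Phi(C(G))\bigr|\le\beta.
\end{equation}
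There is a constant $K_0$, independent of $G$, with $\Phi(0)+\beta+|\Lambda_G|\le K_0m$. Let $\varepsilon_0=\delta\lambda B^2/K_0$. A $(1\pm\varepsilon_0)$-approximation of $\OPT(\Lambda_G)$, or of the optimal mean delay, determines $\OPT(\Lambda_G)$ up to an additive error $\varepsilon_0(\OPT(\Lambda_G)+|\Lambda_G|)\le\beta$. It thus gives a number $\bar V$ with
\begin{equation}\label{eq:oracle}
\bigl|\bar V-\Phi(C(G))\bigr|\le2\beta.
\end{equation}

The real numbers $\bar F$ and $\kappa$ depend only on $p$. We build fixed rational approximations of them into the reduction, which gives an affine function $\tilde\Phi$ with $|\tilde\Phi-\Phi|\le\beta$ on $[0,m]$. We output an integer $\bar C\in[0,m]$ that minimizes $|\tilde\Phi(\bar C)-\bar V|$. Comparing with the candidate $C(G)$ shows that this minimum is at most $3\beta$. Hence $|\Phi(\bar C)-\Phi(C(G))|\le6\beta$. The slope of $\Phi$ has absolute value $2\lambda B^2\kappa\nu_1^2\ge\lambda B^2\nu_1^2/4$, so
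\[
|\bar C-C(G)|\le\frac{24\,\delta m}{\nu_1^2}=\frac{\eta_0m}{2}\le\eta_0\,C(G),
\]
where we use $C(G)\ge m/2$. The matrix $\Lambda_G$ has $O(m)$ ports, nonzero rates $p$ and $\lambda$, and at most $\Delta=3B+1$ flows per port. Proposition~\ref{prop:cut} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:policy}}

We keep the constants of Appendix~\ref{app:main}. Suppose that such a scheduler $\pi$ exists. On $\Lambda_G$ we have $\OPT_T\le K_0m$, so $0\le J_T(\pi)-\OPT_T\le\beta/2$.

One simulated run of $T$ slots takes polynomial time. Its average backlog has mean $J_T(\pi)$ and lies in $[0,N^2T]$. By Chebyshev's inequality, the mean $\bar V$ of polynomially many independent runs is within $\beta/2$ of $J_T(\pi)$ with probability at least $9/10$. We draw the rational arrival probabilities from fair bits, with a total variation error of at most $1/10$ over all runs.

By \eqref{eq:estimate}, the number $\bar V$ then satisfies \eqref{eq:oracle} with probability at least $4/5$. In that case, the last step of Appendix~\ref{app:main} approximates $C(G)$ within a factor $1\pm\eta_0$. Taking the median of independent repetitions makes the failure probability exponentially small, and Proposition~\ref{prop:cut} gives $\NP\subseteq\BPP$. \qed

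\end{document}
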